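\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\underline{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[First-order rigidity by Cramer's rule]{The first-order rigidity of a crystal framework by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kastis and Power which characterises, in four ways, the first-order rigidity of a crystal framework in $\bR^d$. The proof uses only linear algebra and Hilbert's Nullstellensatz, and in particular it needs no spectral synthesis. The same method shows that the flex space is finite-dimensional exactly when the geometric flex spectrum is finite. The density of the polynomially weighted geometric flexes is recovered by a separate short argument.
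\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a crystal framework in $\bR^d$, that is, a bar-joint framework with finitely many joints and bars up to a full rank lattice of translations. It is \emph{first-order rigid} if every infinitesimal flex is the velocity field of a rigid motion \cite{op}. No periodicity or growth condition is placed on the flexes, so this is a property of an infinite linear system. There are two obstructions which can be read from finite matrices. One is a nontrivial flex which is periodic with respect to a deforming lattice, as in Borcea and Streinu \cite{bs} and Power \cite{pow}. The other is a nontrivial flex which each lattice translation multiplies by a complex scalar, as in Badri, Kitson and Power \cite{bkp}. The main theorem of Kastis and Power \cite{kp}, restated here as Theorem \ref{t:rigid}, says that there are no others, and gives equivalent conditions in terms of exponential flexes, ranks and modules.

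The proof in \cite{kp} first extends Lefranc's spectral synthesis theorem \cite{lef} to vector-valued sequences, so that every flex is a limit of exponential flexes. This takes primary decomposition, the Nullstellensatz, Krull's intersection theorem, a duality for formal power series and the Hahn--Banach theorem. See also \cite{kp2}, and see Oberst \cite{ob1} and Laczkovich \cite{lac} for related synthesis results. We know of no earlier proof of the rigidity theorem which avoids spectral synthesis.

Our proof involves no approximation. Suppose that neither obstruction occurs. By Cramer's rule the maximal minors of the transfer function of $\C$, viewed as difference operators, annihilate every flex. The Nullstellensatz then shows that all differences of sufficiently high order annihilate every flex. On the other hand, a one-line calculation with skew-symmetric matrices shows that a nontrivial flex always has a nontrivial first difference. So there are no nontrivial flexes.

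Both steps have classical models. That maximal minors annihilate solutions is a form of Fitting's lemma \cite[Proposition 20.7]{eis}. The use of the Nullstellensatz to pass from a complex rank condition to polynomial solutions is familiar for differential operators, from Smith \cite{smi} and the theory of $\bC$-ellipticity \cite{bdg}, and difference systems with a finite characteristic variety are treated by Oberst \cite{ob2}. The skew-symmetric calculation is the ``braid lemma'', which shows that Euclidean Killing fields are affine \cite[Chapter I]{kob}. Lowering the degree of a flex by differencing is already a step in \cite{kp}. Our contribution is the observation that these devices suffice for the whole theorem.

The complete proof consists of Section \ref{s:lemmas} and Section \ref{ss:proof}. We also give short proofs of the two companion theorems of \cite{kp}, on the density of exponential flexes and on finite-dimensional flex spaces. Neither is used for the rigidity theorem. All comparisons with \cite{kp} refer to the arXiv text; we have not consulted its journal version or the text of \cite{kp2}.

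\section{Preliminaries}

Fix a \emph{periodic structure} for $\C$, that is, a basis $a_1,\dots,a_d$ of $\bR^d$ consisting of periods of $\C$. Fix also a \emph{motif}, consisting of sets $F_v$ and $F_e$ of representatives for the $n\geq 1$ translation classes of joints and the $m$ translation classes of bars. The joints are
\[
p(v,k)=p(v)+k_1a_1+\dots+k_da_d,\qquad v\in F_v,\ k\in\bZ^d,
\]
and for a bar $e=(v,k)(w,l)$ we put $p(e)=p(v,k)-p(w,l)$. Let $r=dn$. A \emph{velocity field} is a function $u:\bZ^d\to\bC^r$, whose block $u_v(k)\in\bC^d$ is the velocity of $p(v,k)$. It is a \emph{flex} if
\begin{equation}\label{e:flex}
p(e)\cdot\big(u_v(j+k)-u_w(j+l)\big)=0,\qquad e=(v,k)(w,l)\in F_e,\ j\in\bZ^d,
\end{equation}
where the dot product is bilinear. Write $\F$ for the space of flexes, and $\F_{\rm rig}$ for the subspace of \emph{trivial} flexes
\begin{equation}\label{e:trivial}
u_v(k)=Bp(v,k)+c,\qquad B=-B^T\in M_d(\bC),\ c\in\bC^d.
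\end{equation}
The joints affinely span $\bR^d$, so $\dim\F_{\rm rig}=d(d+1)/2$. Both spaces are the complexifications of their real counterparts, so $\C$ is first-order rigid if and only if $\F=\F_{\rm rig}$.

\subsection{The transfer function and its module}
As in \cite{kp}, $\bC[z]$ is the ring of polynomials in $z_1,\dots,z_d$, and $\bC(z)$ is the ring of \emph{Laurent} polynomials. Let $\bC_*=\bC\setminus\{0\}$ and $\one=(1,\dots,1)$. Inverses in $\bC_*^d$ are taken coordinatewise. Define commuting shift and difference operators by
\[
(W_iu)(k)=u(k-e_i),\qquad \Delta_i=I-W_i,\qquad 1\leq i\leq d,
\]
where $e_1,\dots,e_d$ is the standard basis of $\bZ^d$. They map $\F$ into itself. We may substitute $W=(W_1,\dots,W_d)$ for $z$ in any matrix over $\bC(z)$, and this substitution respects sums and products.

\begin{defn}
The \emph{transfer function} $\Psi(z)$ is the $m\times r$ matrix whose row for $e=(v,k)(w,l)$ is the sum of $z^{-k}p(e)$, placed in block $v$, and $-z^{-l}p(e)$, placed in block $w$. Its rows generate a submodule $M(\C)$ of $\bC(z)^r$. The \emph{geometric flex spectrum} is
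\[
\Gamma(\C)=\{\omega\in\bC_*^d:\rank\Psi(\omega^{-1})<r\}.
\]
\end{defn}

The equations \eqref{e:flex} say precisely that
\begin{equation}\label{e:kernel}
\F=\ker\Psi(W).
\end{equation}
For a row vector $f\in\bC(z)^r$ and a velocity field $u$, put $\langle f,u\rangle=(f(W)u)(0)$. Then
\begin{equation}\label{e:pair}
\langle z^{-j}f,u\rangle=(f(W)u)(j),\qquad j\in\bZ^d.
\end{equation}
A linear functional on $\bC(z)^r$ is specified by arbitrary values on the monomial basis, and so it equals $\langle\,\cdot\,,u\rangle$ for a unique velocity field $u$. We write $\perp$ for annihilators under this pairing. The \emph{rigidity module} is $M_{\rm rig}(\C)=\F_{\rm rig}^\perp$.

\subsection{Classes of velocity fields}
A \emph{$pg$-sequence} with \emph{geometric index} $\omega\in\bC_*^d$ is a field $k\mapsto\omega^kh(k)$, where $h$ is a $\bC^r$-valued polynomial. These fields span a space $\V_{\rm exp}$, and $\C$ is \emph{exponentially rigid} if $\F\cap\V_{\rm exp}=\F_{\rm rig}$.

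A field $u(k)=\omega^kb$, with $b\in\bC^r$, is \emph{factor-periodic}. It satisfies $W_iu=\omega_i^{-1}u$, so it is a flex if and only if $\Psi(\omega^{-1})b=0$. Thus $\Gamma(\C)$ is the set of indices of the nonzero factor-periodic flexes. The translations show that $\one\in\Gamma(\C)$.

A field is \emph{flexible lattice periodic} if
\[
u_v(k)=b_v+k_1x_1+\dots+k_dx_d,
\]
with vectors $x_i\in\bC^d$ that do not depend on $v$. The flexes of this form make up a space $\F_{\rm fper}$, and $\F_{\rm rig}\subseteq\F_{\rm fper}\subseteq\V_{\rm exp}$. For such a field, \eqref{e:flex} reduces to the $m$ equations
\[
p(e)\cdot(b_v-b_w)+\sum_{i=1}^d(l_i-k_i)\,p(e)\cdot(-x_i)=0.
\]
Their coefficient matrix, in the unknowns $(b,-x_1,\dots,-x_d)$, is the \emph{flexible lattice periodic rigidity matrix} $R_{\rm fper}(\C)$. Hence
\begin{equation}\label{e:count}
\dim\F_{\rm fper}=dn+d^2-\rank R_{\rm fper}(\C).
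\end{equation}

\section{The main results}

The three theorems below are Theorems 3.2, 3.4 and 3.5 of \cite{kp}. Call $\Psi$ \emph{rank extremal} if $\rank\Psi(z)=dn$ on $\bC_*^d\setminus\{\one\}$ and $\rank\Psi(\one)=dn-d$. Call $R_{\rm fper}(\C)$ \emph{rank extremal} if it has rank $dn+d(d-1)/2$.

\begin{thm}\label{t:rigid}
Let $\C$ be a crystal framework in $\bR^d$, with any periodic structure and motif. The following are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is first-order rigid.
\item[(ii)] $\C$ is exponentially rigid.
\item[(iii)] All factor-periodic flexes and all flexible lattice periodic flexes are trivial.
\item[(iv)] Both $\Psi$ and $R_{\rm fper}(\C)$ are rank extremal.
\item[(v)] $M(\C)=M_{\rm rig}(\C)$.
\end{enumerate}
\end{thm}

Primary decomposition enters only through the statement of the next theorem. A proper submodule $Q$ of $\bC[z]^r$ is \emph{$P$-primary}, for a prime ideal $P$, if the elements of $P$ act nilpotently on $\bC[z]^r/Q$ and all other polynomials act injectively. By the Lasker--Noether theorem \cite[Theorem 3.10]{eis}, every proper submodule of $\bC[z]^r$ is a finite intersection of primary submodules. Given a decomposition
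\[
M(\C)^*:=M(\C)\cap\bC[z]^r=Q_1\cap\dots\cap Q_s,
\]
with $Q_i$ being $P_i$-primary, a \emph{root sequence} is a choice of a common zero $\zeta(i)\in\bC_*^d$ of $P_i$ for each $i$.

\begin{thm}\label{t:dense}
The module $M(\C)^*$ has a root sequence. For every root sequence, the $pg$-sequences in $\F$ with indices $\zeta(1)^{-1},\dots,\zeta(s)^{-1}$ have closed linear span $\F$ in the topology of pointwise convergence.
\end{thm}

\begin{thm}\label{t:finite}
The space $\F$ is finite-dimensional if and only if $\Gamma(\C)$ is finite.
\end{thm}

\subsection{An example and a remark}

\begin{eg}
The method can be seen in the triangulated grid, which has joints $\bZ^2$ and bar vectors $(1,0)$, $(0,1)$ and $(1,1)$. Put $x=1-z_1$, $y=1-z_2$ and $q=1-z_1z_2=x+y-xy$. For a suitable motif the rows of $\Psi$ are $(x,0)$, $(0,y)$ and $(q,q)$. The maximal minors $xy$, $xq$ and $-yq$ annihilate every flex, and hence so do
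\[
x^2=xq-(1-x)xy,\qquad y^2=yq-(1-y)xy.
\]
All second differences of a flex therefore vanish, and $u(k)=b+Xk$ for some matrix $X$. The three bars force $X$ to be skew-symmetric, so the grid is first-order rigid.
\end{eg}

\begin{rem}
We have made three conventions of \cite{kp} precise. First, the point $\one$ must be excluded from the full rank requirement on $\Psi$. Second, the rigidity module is introduced there as $M_{\rm rig}(\C)\cap\bC[z]^r$. A submodule of $\bC(z)^r$ is determined by its polynomial elements, so (v) is the same as $M(\C)^*=M_{\rm rig}(\C)\cap\bC[z]^r$. Third, we pair $z^k$ with $u(-k)$ rather than $u(k)$, as is needed for the rows of $\Psi$ to annihilate the flexes. This accounts for the inverses in Theorem \ref{t:dense}, which match those in the definition of $\Gamma(\C)$.
\end{rem}

\section{Differences of velocity fields}\label{s:lemmas}

The one result that we quote in proving Theorem \ref{t:rigid} is Hilbert's Nullstellensatz \cite[Theorem 1.6]{eis}: \emph{if $g\in\bC[z]$ vanishes at every common zero in $\bC^d$ of an ideal $J$, then some power of $g$ lies in $J$.}

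\begin{lem}\label{l:cramer}
Let $g\in\bC[z]$ satisfy $g(\omega^{-1})=0$ for all $\omega\in\Gamma(\C)$. Then there is $N\geq1$ such that $g(W)^Nu=0$ for every flex $u$.
\end{lem}

\begin{proof}
Multiplying $\Psi$ by a monomial changes neither $\ker\Psi(W)$ nor $\Gamma(\C)$, so we may assume that its entries are polynomials. If $S$ is an $r\times r$ submatrix of $\Psi$ and $u$ is a flex, then $S(W)u=0$ by \eqref{e:kernel}. Cramer's rule gives
\[
(\det S)(W)\,u=(\adj S)(W)\,S(W)\,u=0.
\]
So the ideal $J\subseteq\bC[z]$ generated by the minors $\det S$ annihilates $\F$. (If $m<r$ then $J=0$.) A common zero of $J$ either has a zero coordinate or equals $\omega^{-1}$ for some $\omega\in\Gamma(\C)$. By the Nullstellensatz, $(z_1\cdots z_d\,g)^N\in J$ for some $N\geq1$. The lemma follows, since $W_1\cdots W_d$ is invertible.
\end{proof}

\begin{lem}\label{l:braid}
If $u$ is a velocity field and $\Delta_1u,\dots,\Delta_du$ are trivial flexes, then $u$ is flexible lattice periodic.
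\end{lem}

\begin{proof}
Write $(\Delta_iu)_v(k)=B_ip(v,k)+c_i$, with $B_i$ skew-symmetric. The identity $\Delta_j\Delta_iu=\Delta_i\Delta_ju$ reads $B_ia_j=B_ja_i$. Thus $t_{ijl}=(B_ia_j)\cdot a_l$ is symmetric in its first two indices and skew-symmetric in its last two, and so
\[
t_{ijl}=t_{jil}=-t_{jli}=-t_{lji}=t_{lij}=t_{ilj}=-t_{ijl}.
\]
Since $a_1,\dots,a_d$ is a basis, every $B_i$ is zero. Hence $(\Delta_iu)_v(k)=c_i$ for all $v$ and $k$, and $u_v(k)=u_v(0)+k_1c_1+\dots+k_dc_d$.
\end{proof}

\section{The proofs of Theorems \ref{t:rigid}, \ref{t:dense} and \ref{t:finite}}

\subsection{First-order rigidity}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold because the flexes in (iii) lie in $\V_{\rm exp}$. We note next that (iii) is equivalent to
\begin{equation}\label{e:three}
\Gamma(\C)=\{\one\}\quad\text{and}\quad\F_{\rm fper}=\F_{\rm rig}.
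\end{equation}
Indeed, a factor-periodic flex with index $\one$ lies in $\F_{\rm fper}$. A nonzero one with some $\omega_i\neq1$ is never trivial, since $\Delta_i^2u=(1-\omega_i^{-1})^2u\neq0$, whereas $\Delta_i^2$ annihilates the fields \eqref{e:trivial}.

\smallskip
(iii)$\Rightarrow$(i). Since $\Gamma(\C)=\{\one\}$, Lemma \ref{l:cramer} applies to each $g=1-z_i$. So there is $N$ such that $\Delta_1^N,\dots,\Delta_d^N$ vanish on $\F$, and then so does every product of $dN$ of the operators $\Delta_i$. Suppose that $u$ is a nontrivial flex. Then $u\notin\F_{\rm fper}$, so by Lemma \ref{l:braid} one of the flexes $\Delta_iu$ is nontrivial. Repeating this step $dN$ times gives a nontrivial flex which is zero, a contradiction.

\smallskip
(iii)$\Leftrightarrow$(iv). The first condition in \eqref{e:three} says that $\Psi$ has rank $dn$ on $\bC_*^d\setminus\{\one\}$. By \eqref{e:count}, the second says that $R_{\rm fper}(\C)$ has rank
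\[
dn+d^2-d(d+1)/2=dn+d(d-1)/2.
\]
The remaining requirement in (iv), that $\rank\Psi(\one)=dn-d$, follows from the second condition. For $\ker\Psi(\one)$ is the space of flexes that are constant in $k$, and the trivial flexes of this kind are the translations.

\smallskip
(i)$\Leftrightarrow$(v). By \eqref{e:kernel} and \eqref{e:pair}, $\F=M(\C)^\perp$. Any subspace of a vector space is the common kernel of the linear functionals which vanish on it, so
\begin{equation}\label{e:dual}
M(\C)=\F^\perp.
\end{equation}
Thus (i) implies (v). Conversely, (v) implies that every flex, viewed as a functional, vanishes on the common kernel of a finite basis of $\F_{\rm rig}$. It is therefore a linear combination of that basis.
\end{proof}

\begin{rem}
In \cite[Section 5]{kp} a nontrivial polynomial flex is differenced until it becomes linear. To conclude from this, one needs to know that the resulting flex is still nontrivial and that its linear part is the same for every class of joints. Lemma \ref{l:braid} removes the need for both checks, since we simply difference for as long as the flex stays nontrivial.
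\end{rem}

\subsection{The companion theorems}
The next proof uses Hilbert's basis theorem, in the form that ascending chains of submodules of $\bC(z)^r$ terminate. Its middle step is Herstein's argument for Krull's intersection theorem \cite[Theorem 74]{kap}, which here replaces the passage to power series in \cite{lef} and \cite{kp}.

\begin{proof}[Proof of Theorem \ref{t:dense}]
Write $M=M(\C)$, which is proper since $\F\neq0$. Take a decomposition of $M^*$ from which no $Q_i$ can be omitted. For each $i$ there is then a polynomial vector $f\notin M^*$ lying in every $Q_j$ with $j\neq i$. If $z_1\cdots z_d\in P_i$ then some monomial multiple of $f$ lies in $M^*$, and hence so does $f$. Thus the prime ideal $P_i$ contains no power of $z_1\cdots z_d$, and by the Nullstellensatz it has a zero in $\bC_*^d$. So root sequences exist.

Now fix any decomposition and root sequence, and let $\E\subseteq\F$ be the span of the $pg$-sequences in the statement. Given $f\in\bC(z)^r\setminus M$, we find $u\in\E$ with $\langle f,u\rangle\neq0$.

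Choose $\kappa$ with $z^\kappa f\in\bC[z]^r$, and then $i$ with $z^\kappa f\notin Q_i$. Put $\zeta=\zeta(i)$ and $\fm=\{g\in\bC(z):g(\zeta)=0\}$. We claim that $f\notin M+\fm f$. Otherwise $gf\in M$ for some $g$ with $g(\zeta)\neq0$, and after multiplying by a monomial we may take $g\in\bC[z]$. Then $gz^\kappa f\in Q_i$ and $g\notin P_i$, contrary to $Q_i$ being $P_i$-primary.

Let $L$ be maximal among the submodules of $\bC(z)^r$ which contain $M+\fm f$ but not $f$. Every nonzero submodule of $Y=\bC(z)^r/L$ contains the class $\bar f\neq0$. Let $g=z_j-\zeta_j$ act on $Y$, and take $t\geq1$ so large that $\ker g^t=\ker g^{2t}$. Then $g^tY\cap\ker g^t=0$. Since $g\bar f=0$, the submodule $g^tY$ does not contain $\bar f$, and so it is zero. Thus, for large $t$,
\[
(z_j-\zeta_j)^t\,\bC(z)^r\subseteq L,\qquad 1\leq j\leq d.
\]
Choose $u\in L^\perp$ with $\langle f,u\rangle\neq0$. By \eqref{e:pair}, $u$ is a flex and $(W_j-\zeta_j)^tu=0$ for all $j$. So $h(k)=\zeta^ku(k)$ satisfies $\Delta_j^th=0$ for all $j$. By Newton's interpolation formula, applied in each variable, $h$ is a polynomial. Hence $u\in\E$, as required.

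With \eqref{e:dual} this gives $\E^\perp=M=\F^\perp$. For a finite set $K\subseteq\bZ^d$, the restrictions of $\E$ and $\F$ to $K$ are therefore subspaces of a finite-dimensional space with the same annihilator, and so they coincide. Thus $\E$ is dense in $\F$, which is closed by \eqref{e:flex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Nonzero factor-periodic flexes with distinct indices are joint eigenvectors of the shifts with distinct joint eigenvalues, so they are linearly independent. Hence $\Gamma(\C)$ is finite if $\dim\F$ is finite.

Conversely, suppose that $\Gamma(\C)$ is finite, and apply Lemma \ref{l:cramer} to the polynomials $\prod_{\omega\in\Gamma(\C)}(1-\omega_iz_i)$, for $1\leq i\leq d$, with a common exponent $N$. In each coordinate direction all flexes then satisfy a fixed scalar recurrence of order $D=N|\Gamma(\C)|$, whose first and last coefficients are nonzero. A flex is therefore determined by its values on the finite set $\{1,\dots,D\}^d$.
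\end{proof}

\end{document}
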